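\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\vis}{vis}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}

\title{Beyond the Mubayi--Verstra\"ete exponent for the hypergraph bipartite Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K_{s,t}^{(r)}$ be the $r$-uniform hypergraph obtained from $s$ vertices and $t$ sets of size $r-1$, all pairwise disjoint, by joining each of the vertices to each of the sets. Mubayi and Verstra\"ete proved that $\ex(n,K_{s,t}^{(3)})=\Omega(n^{3-2/s})$ for $t>(s-1)!$ and conjectured that this is the true order of magnitude.

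We disprove the conjecture for every sufficiently large $s$, and show that its exponent is not correct even to first order in $1/s$. There are absolute constants $\eps,C>0$ such that for all large $s$, all $t\ge Cs$, all odd $r\ge3$ and all large $n$,
\[\ex(n,K_{s,t}^{(r)})\ge n^{r-\frac{2-\eps}{s}}.\]
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (or \emph{$r$-graph}) $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $r$-graph with no copy of $F$. If $F$ is $r$-partite, then $\ex(n,F)$ is polynomially smaller than $n^r$, and the basic problem is to find the right power of $n$. We consider this problem for the following analogue of the complete bipartite graph, introduced by Mubayi and Verstra\"ete \cite{MV}.

\begin{definition}
Let $r\ge3$ and $s,t\ge2$. Let $T,E_1,\dots,E_t$ be pairwise disjoint sets with $\abs{T}=s$ and $\abs{E_j}=r-1$ for all $j$. Then $K_{s,t}^{(r)}$ is the $r$-graph with edges $\{v\}\cup E_j$, where $v\in T$ and $1\le j\le t$. We call $T$ its \emph{apex set}.
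\end{definition}

The case $s=t=2$ goes back to a question of Erd\H{o}s \cite{Erdos} on disjoint pairs of edges with equal unions; see F\"uredi \cite{Furedi} and the recent papers \cite{HMY,Zhang}. For $s=2$ and general $t$, Ergemlidze, Jiang and Methuku \cite{EJM} proved that $\ex(n,K_{2,t}^{(3)})=O(t\log t\cdot n^2)$. Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS} then removed the logarithm, which determines the order of magnitude in both $t$ and $n$.

For $s\ge3$, the power of $n$ itself is at issue. It was shown in \cite{BGJS} that
\begin{equation}\label{eq:BGJS}
\ex(n,K_{s,t}^{(r)})=O\big(n^{r-\frac1{s-1}}\big),
\end{equation}
and that this is tight if $r$ is even and $t>(s-1)!$. For odd $r$ and $s\geq3$ it is not tight. This was proved for $r=3$ in \cite{BGJS}, and in general by Ma and Yang \cite{MY}, who obtained
\begin{equation}\label{eq:MY}
\ex(n,K_{s,t}^{(r)})=O\Big(n^{r-\frac1{s-1}-\frac1{6(s+2)^2}}\Big).
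\end{equation}
In the other direction, Mubayi and Verstra\"ete \cite{MV} showed that
\begin{equation}\label{eq:MV}
\ex(n,K_{s,t}^{(3)})=\Omega\big(n^{3-\frac2s}\big)\qquad\text{for }t>(s-1)!,
\end{equation}
and conjectured that $n^{3-2/s}$ is the correct order of magnitude. Xu, Zhang and Ge \cite{XZG} conjectured that $\ex(n,K_{s,t}^{(r)})=\Theta(n^{r-2/s})$ for every $r\geq3$ and $2\le s\le t$. The construction in \cite{BGJS} refutes this for even $r$, but does not apply to odd $r$.

The exponent in \eqref{eq:MV} is a natural barrier. It is the limit, as $t\to\infty$, of the exponents given by the probabilistic deletion method. Moreover, by convexity, it cannot be exceeded by any $3$-graph in which every $s$ vertices have a bounded number of common link edges. For large $s$, the bounds \eqref{eq:MY} and \eqref{eq:MV} place the exponent for triple systems between $3-2/s$ and $3-(1+o(1))/s$, and the conjecture asserts in particular that the coefficient of $1/s$ is $2$.

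In this paper, we show that this coefficient is bounded away from $2$.

\begin{thm}\label{mainthm}
There are absolute constants $\eps>0$, $C$ and $s_0$ such that the following holds. If $r\ge3$ is odd, $s\ge s_0$ and $t\ge Cs$, then for all sufficiently large $n$,
\[\ex(n,K_{s,t}^{(r)})\ge n^{r-\frac{2-\eps}{s}}.\]
\end{thm}

Thus the conjecture of Mubayi and Verstra\"ete fails for every large $s$, whether even or odd, and the conjecture of Xu, Zhang and Ge fails in every odd uniformity. Note also that $t$ only needs to be linear in $s$. The proof gives $\eps=2^{-152}$ and a very large $s_0$. We have chosen the constants to keep the estimates short.

Two features of the construction have precedents. We define edges by an equation between colours of pairs of vertices, and add further parts two at a time, as in the construction for even $r$ in \cite{BGJS}. We also represent vertices by random points of a high-dimensional cube, in the spirit of the counterexample to Erd\H{o}s's degeneracy conjecture in \cite{OpenAI}. No result from either paper is used in the proof.

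\vspace{2mm}

\textbf{Notation.} We write $[m]=\{1,\dots,m\}$, and $\abs{H}$ for the number of edges of a hypergraph $H$. A \emph{line in direction $i$} in $\F_q^D$ is a set of $q$ points that agree in all coordinates other than the $i$th. These are the only lines we consider, so every point lies on exactly $D$ lines. All random choices are independent unless stated otherwise.

\section{Proof of Theorem \ref{mainthm}: a $K_{s,t}^{(r)}$-free hypergraph}

We will use the following case of the product theorem of Chung, Graham, Frankl and Shearer \cite{CGFS}. It is obtained by projecting onto the sets $[D]\setminus\{i\}$, $i\in R$, which cover every coordinate at least $\abs{R}-1$ times.

\begin{lemma}\label{shearer}
Let $A\subseteq\F_q^D$ and $R\subseteq[D]$ with $\abs{R}\ge2$. Let $m_i$ be the number of lines in direction $i$ that meet $A$. Then $\abs{A}^{\abs{R}-1}\le\prod_{i\in R}m_i$.
\end{lemma}

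Throughout the proof we fix the absolute constants
\[k=2^{10},\qquad D=2^{130},\qquad \ell=2^{150},\qquad q=2^{\ell},\]
\[Q=q^{D-k-1},\qquad p=\frac1{4D^2\ell Q},\qquad \lambda=k\ell+52k-3.\]
We take $C=4\lambda$ and $s_0=16(k+1)\ell^2/p$. Note that $\lambda\le2^{161}$ and $s_0\ge2\lambda$.

Fix an odd $r\ge3$, and integers $s\ge s_0$ and $t\ge4\lambda s$. Let $N$ be a multiple of $s$ that is sufficiently large in terms of $r$ and $s$. We will construct an $r$-partite $r$-graph with parts of size
\[n=2^{\lambda N}.\]
Put
\[a_0=\frac{(\lambda-k/2)N}{s},\qquad a_1=\frac{(k\ell+4k)N}{s},\qquad a_2=\frac{48kN}{s},\qquad a=a_0+a_1+a_2.\]
These are integers, and
\begin{equation}\label{eq:rates}
s(a_1+a_2)=(\lambda+3)N,\qquad a=\frac{(2\lambda-509)N}{s}\le N.
\end{equation}
Our hypergraph will have density of order $2^{-a}=n^{-(2-509/\lambda)/s}$.

\subsection{The overall plan}

Suppose that $r=3$ and the parts are $X,Y,Z$. Each vertex of $Z$ is a long, sparse binary vector. Each $x\in X$ and each $y\in Y$ has access to a small set of coordinates, $I_x$ and $I_y$ respectively. The pair $(x,y)$ defines a colouring $\chi_{x,y}$ of $Z$ which reads only coordinates in $I_x\cap I_y$ and uses slightly more than $n^{1/s}$ colours. Few different patterns occur on $I_x$ or on $I_y$. Because of this, joining $(x,y)$ to a random colour class creates no copy of $K_{s,t}^{(3)}$ with apex set in $X$ or in $Y$.

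To exclude apex sets in $Z$, we refine $\chi_{x,y}$ by a random colouring $g_x$ that depends only on $x$. Using about $n^{1/s}$ colours for $g_x$ would suffice, and would give the exponent in \eqref{eq:MV}. We save a constant proportion of this cost by making $\chi_{x,y}$ do part of the work. We show that for \emph{every} $s$-set $T\subseteq Z$, apart from a polynomially small proportion of vertices $x$, it is extremely unlikely that $\chi_{x,y}$ is constant on $T$.

The colouring $\chi_{x,y}$ has two components. The first is a random function of what $z$ shows on a set of coordinates called the \emph{core}. It depends on $y$ only through a short label, so a typical $x$ cannot make it constant on $T$ if the members of $T$ look different on the core.

The difficulty is that some sets $T$ do agree on the core, for example those that agree on a whole set $I_y$. The second component handles these. We use the geometry of lines in $\F_q^D$ to show that agreement on the core forces a controlled number of disagreements just outside it. A random linear map detects these disagreements unless $y$ happens to miss many of them, which is very unlikely.

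\subsection{Lines and codewords}

Let $\cL$ be the set of all $Dq^{D-1}$ lines of $\F_q^D$. Let $\cC\subseteq\F_q^D$ be a Reed--Solomon code of dimension $k$, that is, the set of evaluations at $D$ fixed distinct points of the polynomials of degree less than $k$. Then $\abs{\cC}=q^k$, and any values on any $k$ coordinates are taken by exactly one codeword.

\begin{lemma}\label{geometry}
Let $M\subseteq\cL$, let $K=\abs{M}/Q$, and let $u$ be a uniformly random point of $\F_q^D$.
\begin{enumerate}[label=(\roman*)]
\item The expected number of $c\in\cC$ such that $u+c$ lies on a line of $M$ is at most $K$.
\item The expected number of $c\in\cC$ such that fewer than $k$ of the lines through $u+c$ are outside $M$ is at most $2^{-800k}(1+K)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $A\subseteq\F_q^D$, the expected number of $c\in\cC$ with $u+c\in A$ equals $\abs{A}/q^{D-k}$. The lines of $M$ cover at most $qKQ=Kq^{D-k}$ points, which gives (i).

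For $R\subseteq[D]$ with $\abs{R}=D-k+1$, let $A_R$ be the set of points whose lines in all the directions of $R$ belong to $M$. By Lemma \ref{shearer},
\[\abs{A_R}\le(KQ)^{1+\frac1{D-k}}\le(1+K)^2\,q^{D-k-\frac1{D-k}}.\]
A point with fewer than $k$ lines outside $M$ lies in one of the at most $D^k$ sets $A_R$. So the expectation in (ii) is at most
\[D^kq^{-1/D}(1+K)^2=2^{130k-1024k}(1+K)^2.\qedhere\]
\end{proof}

\subsection{Defining the hypergraph}

Let $\Omega=[N]\times\cL$. We call the elements of $\Omega$ \emph{coordinates} and the elements of $[N]\times[D]$ \emph{positions}. In both cases the first entry is called the \emph{block}. For $w\in\F_2^{[N]\times[D]}$ and a set $A$ of positions, $w|_A$ denotes the vector obtained from $w$ by changing all entries outside $A$ to $0$.

Let $X,Y,Z$ be disjoint sets of size $n$. We give their vertices the following random data.

\medskip
\noindent\textbf{Vertices of $Z$.} Each $z\in Z$ receives a vector $(z(\omega))_{\omega\in\Omega}\in\F_2^\Omega$, whose entries equal $1$ independently with probability $p$.

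\medskip
\noindent\textbf{Vertices of $Y$.} For every $b\in[N]$, each $y\in Y$ receives a uniformly random $k$-set $S_b\subseteq[D]$, and then a uniformly random vector $v_b\in\F_q^{S_b}$. Let $I_y$ be the set of coordinates $(b,L)$ such that all points of the line $L$ agree with $v_b$ on $S_b$. Let
\[\vis(y)=\{(b,i): i\notin S_b\}.\]
The positions in $\vis(y)$ are \emph{visible} to $y$, and the others are \emph{hidden} from $y$.

\medskip
\noindent\textbf{Vertices of $X$.} Each $x\in X$ receives the following objects, each chosen uniformly:
\begin{itemize}
\item points $u_1,\dots,u_N\in\F_q^D$, called the \emph{shifts};
\item for every $b\in[N]$, an ordered partition $(P_{b,1},\dots,P_{b,2k})$ of $[D]$ into parts of equal size;
\item a function $h_x\colon\cC^N\times\binom{[2k]}{k}^N\times\F_2^{[N]\times[D]}\to\F_2^{a_1}$;
\item a linear map $\Lambda_x\colon\F_2^{[N]\times[D]}\to\F_2^{a_2}$;
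\item a function $g_x\colon Z\to\F_2^{a_0}$.
\end{itemize}
The next three definitions depend on $x$, which we omit from the notation. For $\bc=(c_1,\dots,c_N)\in\cC^N$ and a position $(b,i)$, let
\[\omega_{\bc}(b,i)=\big(b,\ \text{the line through $u_b+c_b$ in direction $i$}\big)\in\Omega.\]
For $z\in Z$, let $w(\bc,z)\in\F_2^{[N]\times[D]}$ be the vector whose entry at a position $\sigma$ is $z(\omega_{\bc}(\sigma))$. For $J=(J_1,\dots,J_N)\in\binom{[2k]}{k}^N$, let
\[\core(J)=\Big\{(b,i): i\notin\bigcup_{j\in J_b}P_{b,j}\Big\}.\]
This set contains exactly half of the positions of each block. Finally, let $I_x$ be the set of all the coordinates $\omega_{\bc}(\sigma)$, over all $\bc$ and $\sigma$.

\begin{definition}[The colouring $\chi_{x,y}$]
Let $x\in X$ and $y\in Y$. For each $b\in[N]$, let $c_b$ be the unique codeword such that $u_b+c_b$ agrees with $v_b$ on $S_b$. Let $J_b$ be the lexicographically first $k$-subset of $[2k]$ that contains every $j$ with $P_{b,j}\cap S_b\ne\emptyset$. We write $\bc=\bc(x,y)$ and $J=J(x,y)$ for the resulting sequences. For $z\in Z$, define
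\[\chi_{x,y}(z)=\Big(h_x\big(\bc,J,w(\bc,z)|_{\core(J)}\big),\ \ \Lambda_x\big(w(\bc,z)|_{\vis(y)}\big)\Big)\in\F_2^{a_1+a_2}.\]
\end{definition}

By the choice of $J$ we have $\core(J)\subseteq\vis(y)$. By the choice of $\bc$ we have $\omega_{\bc}(\sigma)\in I_y$ for every $\sigma\in\vis(y)$. This gives the following.

\begin{observation}\label{local}
Given the data of $x$ and $y$, the colour $\chi_{x,y}(z)$ is determined by the restriction of the vector of $z$ to $I_x\cap I_y$.
\end{observation}

Note that $\abs{I_y}=N(D-k)Q$ and $\abs{I_x}\le NDq^k$, so both sets have size at most $NDQ$. Call a binary vector \emph{light} if it has at most $N/(D\ell)$ nonzero entries.

\begin{observation}\label{light}
Let $I\subseteq\Omega$ with $\abs{I}\le NDQ$. Then there are at most $2^N$ light vectors in $\F_2^I$. For each $z\in Z$, the restriction of the vector of $z$ to $I$ is light with probability at least $3/4$.
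\end{observation}

Indeed, the number of light vectors is at most $(eD^2\ell Q)^{N/(D\ell)}\le(q^D)^{N/(D\ell)}=2^N$. The second statement follows from Markov's inequality, since $pNDQ=N/(4D\ell)$.

\begin{definition}[The hypergraph $H$]
Let $\rho=(r-3)/2$, and take further disjoint sets $W_1,W_1',\dots,W_\rho,W_\rho'$ of size $n$. Choose uniformly random functions $f\colon X\times Y\to\F_2^a$ and $f_i\colon W_i\times W_i'\to\F_2^a$ for $i\in[\rho]$. Let $H$ be the $r$-partite $r$-graph with parts $X,Y,Z,W_1,W_1',\dots,W_\rho,W_\rho'$ in which $\{x,y,z,w_1,w_1',\dots,w_\rho,w_\rho'\}$ is an edge if and only if the restrictions of the vector of $z$ to $I_x$ and to $I_y$ are both light, and
\begin{equation}\label{eq:edge}
\big(g_x(z),\chi_{x,y}(z)\big)=f(x,y)+\sum_{i=1}^{\rho}f_i(w_i,w_i').
\end{equation}
\end{definition}

\subsection{Many pairs cannot agree on many coordinates}

In this subsection we isolate the one property of the vectors in $Z$ that we need for apex sets in $Z$.

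\begin{definition}
A \emph{pairing} is a set $\cP$ of pairwise disjoint pairs of vertices of $Z$ with $s/(4\ell)\le\abs{\cP}\le s/2$. For a pairing $\cP$ and $\omega\in\Omega$, let
\[\delta_{\cP}(\omega)=\big(z(\omega)+z'(\omega)\big)_{\{z,z'\}\in\cP}\in\F_2^{\cP}.\]
A subspace $V\le\F_2^{\cP}$ is \emph{small} if $\dim V\le\abs{\cP}/2$. We put
\[M(\cP,V)=\{\omega\in\Omega:\delta_{\cP}(\omega)\in V\}.\]
The vectors of $Z$ are \emph{spread} if $\abs{M(\cP,V)}\le2^kNQ$ for every pairing $\cP$ and every small subspace $V\le\F_2^{\cP}$.
\end{definition}

\begin{lemma}\label{spread}
The vectors of $Z$ are spread with probability at least $1-s2^{s^2}/n$.
\end{lemma}

\begin{proof}
Fix a pairing $\cP$ of size $m$ and a small subspace $V$. The entries of all the vectors $\delta_{\cP}(\omega)$ are independent, and each is $1$ with probability $2p(1-p)\in[p,1/2]$. A vector of $V$ is determined by its entries in some fixed $\dim V$ places. So, after exposing these places, the event $\delta_{\cP}(\omega)\in V$ prescribes at least $m/2$ further entries. Its probability is therefore at most $(1-p)^{m/2}\le e^{-pm/2}$.

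Let $\mu=2^kNQ$. As $m\ge s_0/(4\ell)$, we have $e\abs{\Omega}/\mu\le q^{k+1}\le e^{pm/4}$. Hence
\[\Pr\big(\abs{M(\cP,V)}\ge\mu\big)\le\binom{\abs{\Omega}}{\mu}e^{-pm\mu/2}\le e^{-pm\mu/4}\le n^{-3m},\]
where the last step uses $p\mu/4=2^kN/(16D^2\ell)=2^{610}N\ge3\lambda N$. For each $m$ there are at most $n^{2m}$ pairings of size $m$, and each has at most $2^{s^2}$ subspaces. The lemma follows by summing over $m$.
\end{proof}

\subsection{Monochromatic $s$-sets in $Z$}

The following lemma is the main step of the proof. Notice that it applies to every $s$-set, and not just to a typical one.

\begin{lemma}\label{key}
Fix spread vectors for $Z$, an $s$-set $T\subseteq Z$, and vertices $x\in X$ and $y\in Y$. There is an event ``$x$ is bad'', determined by the data of $x$ other than $g_x$, such that
\begin{align}
\Pr(x\text{ is bad})&\le2^{-(k-1)N},\label{eq:bad}\\
\Pr\big(x\text{ is not bad and }\chi_{x,y}\text{ is constant on }T\big)&\le2^{-(\lambda+2k)N}.\label{eq:good}
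\end{align}
\end{lemma}

\begin{proof}
In this proof all pairings consist of pairs from $T$, so there are at most $s^s$ of them.

Let $\cP$ be a pairing and let $\bc\in\cC^N$. Call a position $\sigma$ \emph{dirty} for $(\cP,\bc)$ if $\delta_{\cP}(\omega_{\bc}(\sigma))\ne0$. Call $\bc$ \emph{anchored} for $\cP$ if every block contains a position that is not dirty. Both notions depend on the data of $x$ only through the shifts.

\begin{claim}\label{anchored}
For each pairing $\cP$, the expected number of anchored $\bc\in\cC^N$ is at most $2^{kN}$.
\end{claim}

\begin{proof}
Let $K_bQ$ be the number of coordinates of $M(\cP,\{0\})$ in block $b$. The vectors of $Z$ are spread, so $\sum_bK_b\le2^kN$. The shifts are independent, so by Lemma \ref{geometry}(i) and the AM--GM inequality the expectation is at most $\prod_bK_b\le2^{kN}$.
\end{proof}

For $\bc\in\cC^N$ and $J\in\binom{[2k]}{k}^N$, let $\nu(\bc,J)$ be the number of distinct vectors among $w(\bc,z)|_{\core(J)}$, $z\in T$. Call $(\bc,J)$ \emph{flat} if $h_x(\bc,J,\cdot)$ takes the same value on all of these vectors. Given the shifts and the partitions,
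\begin{equation}\label{eq:flat}
\Pr\big((\bc,J)\text{ is flat}\big)=2^{-(\nu(\bc,J)-1)a_1}.
\end{equation}

Group the members of $T$ according to the vector $w(\bc,z)|_{\core(J)}$, and pair them up within the groups. This yields at least $(s-\nu(\bc,J))/2$ disjoint pairs. Since the core meets every block, we obtain the following.

\begin{observation}\label{pairup}
If $\nu(\bc,J)<(1-\frac1{2\ell})s$, then there is a pairing $\cP$ with $\abs{\cP}\ge(s-\nu(\bc,J))/2$ such that no position of $\core(J)$ is dirty for $(\cP,\bc)$. In particular, $\bc$ is anchored for $\cP$.
\end{observation}

We say that $x$ is \emph{bad} if at least one of the following holds.
\begin{enumerate}[label=(B\arabic*)]
\item Some flat $(\bc,J)$ has $\nu(\bc,J)\ge(1-\frac1{2\ell})s$.
\item Some flat $(\bc,J)$ has $s/2\le\nu(\bc,J)<(1-\frac1{2\ell})s$.
\item For some pairing $\cP$, some anchored $\bc$ and some $J$, there are more than $4kN$ dirty positions, and none of them lies in $\core(J)$.
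\item For some pairing $\cP$, some small subspace $V\le\F_2^{\cP}$ and some anchored $\bc$, fewer than $kN/2$ positions $\sigma$ satisfy $\delta_{\cP}(\omega_{\bc}(\sigma))\notin V$.
\item For some pairing $\cP$ with $\abs{\cP}\ge s/4$ and some anchored $\bc$ with at most $4kN$ dirty positions, there is a set $A$ of dirty positions such that the span of $\{\delta_{\cP}(\omega_{\bc}(\sigma)):\sigma\in A\}$ is not small, and
\begin{equation}\label{eq:kernel}
\Lambda_x\Big(\big(w(\bc,z)+w(\bc,z')\big)\big|_A\Big)=0\qquad\text{for all }\{z,z'\}\in\cP.
\end{equation}
\end{enumerate}

\begin{claim}\label{rare}
Each of \textup{(B1)--(B5)} has probability at most $s^s2^{s^2}2^{-kN}$.
\end{claim}

\begin{proof}
We will use that there are at most $2^{2kN}$ choices of $J$, and that $a_1\le N$.

\smallskip
(B1) There are at most $2^{(k\ell+2k)N}$ choices of $(\bc,J)$. If $\nu\ge(1-\frac1{2\ell})s$, then
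\[(\nu-1)a_1\ge\Big(1-\frac1{2\ell}\Big)(k\ell+4k)N-N\ge(k\ell+3k)N.\]
By \eqref{eq:flat}, the probability of (B1) is at most $2^{-kN}$.

\smallskip
(B2) By Observation \ref{pairup}, the sequence $\bc$ is anchored for some pairing. Also $(s/2-1)a_1\ge k\ell N/2-N\ge4kN$. By Claim \ref{anchored} and \eqref{eq:flat}, the probability of (B2) is at most $s^s\cdot2^{kN}\cdot2^{2kN}\cdot2^{-4kN}$.

\smallskip
(B3) Fix the shifts, $\cP$, $\bc$ and $J$. In each block, independently, $\core(J)$ is a uniformly random half of the positions. So it avoids a given set of $d$ positions with probability at most $2^{-d}$. By Claim \ref{anchored}, the probability of (B3) is at most $s^s\cdot2^{kN}\cdot2^{2kN}\cdot2^{-4kN}$.

\smallskip
(B4) Fix $\cP$ and $V$. Let $M_b=\{L\in\cL:(b,L)\in M(\cP,V)\}$ and $K_b=\abs{M_b}/Q$, so that $\sum_bK_b\le2^kN$. Suppose that $\bc$ is as in (B4). Since $\bc$ is anchored and $0\in V$, the point $u_b+c_b$ lies on a line of $M_b$ for every $b$. Moreover, there is a set $B$ of at least $N/2$ blocks such that, for $b\in B$, fewer than $k$ lines through $u_b+c_b$ are outside $M_b$. By Lemma \ref{geometry} and the AM--GM inequality, the expected number of such $\bc$ is at most
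\[\sum_{\abs{B}\ge N/2}\ \prod_{b\in B}2^{-800k}(1+K_b)^2\prod_{b\notin B}K_b\le2^N\cdot2^{-400kN}(1+2^k)^{2N}\le2^{-kN}.\]
There are at most $s^s2^{s^2}$ choices of $(\cP,V)$.

\smallskip
(B5) Fix the shifts, $\cP$, $\bc$ and $A$. Consider the $\cP\times A$ matrix whose columns are the vectors $\delta_{\cP}(\omega_{\bc}(\sigma))$, $\sigma\in A$. Its rank exceeds $\abs{\cP}/2\ge s/8$, and its rows, padded with zeros, are the vectors to which $\Lambda_x$ is applied in \eqref{eq:kernel}. So \eqref{eq:kernel} holds with probability at most $2^{-a_2s/8}=2^{-6kN}$. Given $\cP$ and $\bc$, there are at most $2^{4kN}$ choices of $A$. By Claim \ref{anchored}, the probability of (B5) is at most $s^s\cdot2^{kN}\cdot2^{4kN}\cdot2^{-6kN}$.
\end{proof}

As $N$ is large, Claim \ref{rare} implies \eqref{eq:bad}. We now turn to \eqref{eq:good}.

\begin{claim}\label{hidden}
Suppose that $x$ is not bad and $\chi_{x,y}$ is constant on $T$. Then there is a pairing $\cP$ such that $\bc(x,y)$ is anchored, at most $4kN$ positions are dirty for $(\cP,\bc(x,y))$, and at least $kN/2$ dirty positions are hidden from $y$.
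\end{claim}

\begin{proof}
Let $\bc=\bc(x,y)$ and $J=J(x,y)$. The first component of $\chi_{x,y}$ is constant on $T$, so $(\bc,J)$ is flat. Since (B1) and (B2) fail, $\nu(\bc,J)<s/2$. Observation \ref{pairup} gives a pairing $\cP$ with $\abs{\cP}\ge s/4$ for which $\bc$ is anchored and $\core(J)$ contains no dirty position. Since (B3) fails, there are at most $4kN$ dirty positions.

Let $A$ be the set of dirty positions that are visible to $y$. For $\{z,z'\}\in\cP$, the vector $w(\bc,z)+w(\bc,z')$ is supported on dirty positions. The second component of $\chi_{x,y}$ is constant on $T$, so \eqref{eq:kernel} holds for this set $A$. Since (B5) fails, the span $V$ of $\{\delta_{\cP}(\omega_{\bc}(\sigma)):\sigma\in A\}$ is small. Since (B4) fails, at least $kN/2$ positions $\sigma$ satisfy $\delta_{\cP}(\omega_{\bc}(\sigma))\notin V$. Each of them is dirty and is not in $A$, so it is hidden from $y$.
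\end{proof}

Fix the data of $x$, a pairing $\cP$, and an anchored $\bc$ with at most $4kN$ dirty positions. A given set of $d$ positions is hidden from $y$ with probability at most $(k/D)^d=2^{-120d}$. Hence at least $kN/2$ dirty positions are hidden with probability at most $2^{4kN}\cdot2^{-60kN}$. This event depends only on the sets $S_b$. Given these sets, the vectors $v_b$ are uniform, so $\bc(x,y)=\bc$ with probability exactly $q^{-kN}$.

Now sum over $\cP$ and $\bc$, and average over the data of $x$ using Claim \ref{anchored}. By Claim \ref{hidden}, the probability in \eqref{eq:good} is at most
\[s^s\cdot2^{kN}\cdot2^{-56kN}\cdot q^{-kN}=s^s\,2^{-(k\ell+55k)N}\le2^{-(\lambda+2k)N},\]
because $\lambda+2k<k\ell+54k$ and $N$ is large. This completes the proof of Lemma \ref{key}.
\end{proof}

\subsection{Putting it all together}

Consider a copy of $K_{s,t}^{(r)}$ in $H$, with apex set $T$ and $(r-1)$-sets $E_1,\dots,E_t$. Since $H$ is $r$-partite, $T$ lies in a single part, and each $E_j$ contains one vertex from each of the other parts. We treat the possible locations of $T$ in turn. We will use repeatedly that
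\begin{equation}\label{eq:union}
n^s2^{-tN/2}\le n^{-s}\le1/n,
\end{equation}
which holds because $t\ge4\lambda s$.

\begin{claim}\label{apexXY}
The probability that $H$ contains a copy with $T\subseteq X$ is at most $1/n$, and the same is true for $T\subseteq Y$.
\end{claim}

\begin{proof}
Condition on everything except $f$, and suppose that $T\subseteq X$. For each $j\in[t]$, record three things: the vertex $y_j\in E_j\cap Y$, the restriction to $I_{y_j}$ of the vector of the vertex in $E_j\cap Z$, and the value on $E_j$ of the sum over $i$ in \eqref{eq:edge}. The restriction is light. So by Observation \ref{light} and \eqref{eq:rates}, there are at most $n\cdot2^N\cdot2^N$ possible records for each $j$.

By Observation \ref{local} and \eqref{eq:edge}, the set $T$ and the records prescribe the last $a_1+a_2$ entries of $f(x,y_j)$ for all $x\in T$ and $j\in[t]$. These $st$ values of $f$ are independent, as the $y_j$ are distinct. By \eqref{eq:rates}, the probability of such a copy is at most
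\[n^s\Big(n\cdot2^{2N}\cdot2^{-s(a_1+a_2)}\Big)^t=n^s2^{-tN}\le1/n.\]
If $T\subseteq Y$, we argue in the same way, recording the vertex $x_j\in E_j\cap X$ and the restriction to $I_{x_j}$.
\end{proof}

\begin{claim}\label{apexW}
For each $i\in[\rho]$, the probability that $H$ contains a copy with $T\subseteq W_i$ is at most $1/n$, and the same is true for $T\subseteq W_i'$.
\end{claim}

\begin{proof}
By symmetry, let $T\subseteq W_i$. By \eqref{eq:edge}, there are $t$ distinct vertices $w'\in W_i'$ for which $f_i(\cdot,w')$ is constant on $T$. By \eqref{eq:rates}, we have $(s-1)a\ge(2\lambda-510)N\ge(\lambda+1)N$. So the probability is at most $n^s(n2^{-(s-1)a})^t\le n^s2^{-tN}\le1/n$.
\end{proof}

\begin{claim}\label{apexZ}
Given any spread vectors for $Z$, the probability that $H$ contains a copy with $T\subseteq Z$ is at most $2/n$.
\end{claim}

\begin{proof}
Fix an $s$-set $T\subseteq Z$, and define bad vertices of $X$ as in Lemma \ref{key}. For each $x\in X$, the function $g_x$ is constant on $T$ with probability $2^{-(s-1)a_0}$, independently of all other data. Note that $(s-1)a_0\ge(\lambda-k/2-1)N$.

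Call $x\in X$ \emph{exceptional} if $x$ is bad and $g_x$ is constant on $T$. By \eqref{eq:bad},
\[\Pr(x\text{ is exceptional})\le2^{-(k-1)N}\cdot2^{-(\lambda-k/2-1)N}\le\frac{2^{-N}}{n}.\]
Call a pair $(x,y)\in X\times Y$ \emph{exceptional} if $x$ is not bad and both $g_x$ and $\chi_{x,y}$ are constant on $T$. By \eqref{eq:good},
\[\Pr\big((x,y)\text{ is exceptional}\big)\le2^{-(\lambda+2k)N}\cdot2^{-(\lambda-k/2-1)N}\le\frac{2^{-N}}{n^2}.\]

The right-hand side of \eqref{eq:edge} does not involve $z$. So a copy with apex set $T$ gives $t$ pairwise disjoint pairs $(x_j,y_j)$ such that $g_{x_j}$ and $\chi_{x_j,y_j}$ are constant on $T$. For each $j$, either the vertex $x_j$ or the pair $(x_j,y_j)$ is exceptional. Hence there are either $\lceil t/2\rceil$ exceptional vertices or $\lceil t/2\rceil$ pairwise disjoint exceptional pairs.

With the vectors of $Z$ fixed, the events for distinct vertices are independent, and so are the events for disjoint pairs. Each of the two possibilities therefore has probability at most $2^{-tN/2}$. The claim follows from \eqref{eq:union} by summing over $T$.
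\end{proof}

By Lemma \ref{spread} and Claims \ref{apexXY}--\ref{apexZ}, the hypergraph $H$ contains $K_{s,t}^{(r)}$ with probability at most
\[\frac{r+1+s2^{s^2}}{n}<2^{-N-2}.\]

It remains to count the edges. By Observation \ref{light}, a given transversal $r$-set satisfies both lightness conditions with probability at least $1/2$. As $f$ is uniform and independent of everything else, the $r$-set is an edge with probability at least $2^{-a-1}$. Since $\abs{H}\le n^r$ always holds, we have $\abs{H}\ge2^{-a-2}n^r$ with probability at least $2^{-a-2}\ge2^{-N-2}$. So some outcome is $K_{s,t}^{(r)}$-free and has this many edges. By \eqref{eq:rates}, this gives
\[\ex(rn,K_{s,t}^{(r)})\ge\frac14\,n^{r-\frac{2-509/\lambda}{s}}.\]

This holds for $n=2^{\lambda N}$ whenever $N$ is a large multiple of $s$. Consecutive such values of $n$ have the constant ratio $2^{\lambda s}$. Adding isolated vertices, we obtain
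\[\ex(n,K_{s,t}^{(r)})=\Omega_{r,s}\Big(n^{r-\frac{2-509/\lambda}{s}}\Big)\]
for all large $n$. Since $509/\lambda>2^{-152}$, Theorem \ref{mainthm} follows with $\eps=2^{-152}$. \qed

\section{Concluding remarks}

The triple systems given by Theorem \ref{mainthm} are far from random-like. By convexity, the common link of $s$ vertices has $\Omega(n^{\eps})$ edges on average, where $\eps$ does not depend on $s$. Nevertheless, every such link is covered by fewer than $2t$ vertices.

We have not determined the exponent of $\ex(n,K_{s,t}^{(r)})$ for odd $r$. To describe what remains, let $\alpha_r(s)$ be the supremum of those $\alpha$ for which $\ex(n,K_{s,t}^{(r)})=O(n^{r-\alpha})$ holds for every fixed $t$. For even $r\ge4$, the results of \cite{BGJS} give $\alpha_r(s)=1/(s-1)$. For odd $r$, combining \eqref{eq:BGJS} with Theorem \ref{mainthm} gives
\[1\le\liminf_{s\to\infty}s\,\alpha_r(s)\le\limsup_{s\to\infty}s\,\alpha_r(s)\le2-\eps.\]

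\begin{question}
Let $r\ge3$ be odd. Does $s\,\alpha_r(s)$ converge as $s\to\infty$, and if so, what is the limit?
\end{question}

Most of our loss in $\eps$ comes from Lemma \ref{geometry}(ii), which is useful only when $q^{1/D}$ is large. A more efficient substitute for the system of lines in $\F_q^D$ would improve the constant.

Finally, our argument needs $s$ to be large compared with $1/p$, so it says nothing about small values of $s$. In particular, it does not answer the following.

\begin{question}
Is $\ex(n,K_{4,t}^{(3)})=O(n^{5/2})$ for every fixed $t$?
\end{question}

\end{document}
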